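# A short proof of the Kato–Russell theorem on Albanese varieties with modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Russell gave two Hodge-theoretic presentations of the Albanese variety with modulus of a smooth proper complex variety. We prove both directly from the definition, for an arbitrary effective divisor. One presentation expresses the fact that an extension of the Picard variety by $\mathbb C^\times$ splits over the universal cover. The other follows from a Cousin problem and the Leibniz rule. The proof uses no mixed Hodge structures, no resolution of singularities and no previously known case of the theorem.

## 1. Introduction

Let $X$ be a connected smooth proper variety over $\mathbb C$ of dimension $n\ge1$. Let $Y=\sum e_kY_k$ be an effective divisor, with distinct prime components $Y_k$ and $e_k\geq 1$. Let $j:U=X\setminus Y\to X$ be the inclusion. Sheaves and cohomology are analytic. Put
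$$I=\mathcal O_X(-Y),\qquad J=\mathcal O_X(Y_{\rm red}-Y),\qquad \mathbb Z(r)=(2\pi i)^r\mathbb Z .$$
The relative Deligne complex $\mathcal D_{X,Y}(n)$ is the kernel of
$$[\mathbb Z(n)\to\mathcal O_X\to\dots\to\Omega_X^{n-1}]\longrightarrow[\mathbb Z(n)_Y\to\mathcal O_Y\to\dots\to\Omega_Y^{n-1}].$$
The definition of the algebraic group $\operatorname{Alb}(X,Y)$ is recalled in §2.

**Theorem** (Kato–Russell [KR, Theorem 1.4]). *There are exact sequences*
$$0\to \operatorname{Alb}(X,Y)\to H^{2n}(X,\mathcal D_{X,Y}(n))\xrightarrow{\ \deg\ }\mathbb Z\to0,\tag{1}$$
$$H^{n-1}(X,\Omega_X^n)\to H_c^{2n-1}(U,\mathbb C/\mathbb Z(n))\oplus H^{n-1}(X,\Omega_X^n/J\Omega_X^n)\to \operatorname{Alb}(X,Y)\to0.\tag{2}$$

The map $\deg$ is induced by $\mathcal D_{X,Y}(n)\to j_!\mathbb Z(n)$. The first arrow of (2) has two components: the transpose of the canonical map $\lambda:H^1(U,\mathbb C)\to H^1(X,\mathcal O_X)$ described in §3, and the map induced by the quotient $\Omega^n_X\to\Omega^n_X/J\Omega^n_X$. We show that both sequences describe $\operatorname{Alb}(X,Y)$ as a complex Lie group.

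### Previous work

For curves, $\operatorname{Alb}(X,Y)$ is the generalized Jacobian of Rosenlicht and Serre. The case of reduced $Y$ was studied by Barbieri-Viale and Srinivas [BVS].

Kato and Russell prove (2) by introducing a category of Hodge structures with additive parts. They use Barbieri-Viale's Hodge-theoretic description of Laumon 1-motives [BV], its compatibility with Cartier duality, the reduced case [BVS, Theorem 4.7], and logarithmic de Rham complexes on a resolution. To deduce (1), they take inverse limits over thickenings of $Y$ and of its singular locus. They compute these limits by Deligne's duality for non-proper varieties and the algebraic de Rham theorem [KR, 6.6–6.12].

Several later papers are related.

- Ivorra and Yamazaki [IY] extend the construction to 1-motives for divisors with simple normal crossing support. They build on the same equivalence of categories.
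- Binda and Saito [BS] show that a Jacobian defined by relative Deligne cohomology is the universal regular quotient of the group of degree-zero 0-cycles with modulus. They assume that $Y_{\rm red}$ has normal crossings.
- Binda and Krishna [BK] construct this quotient for projective $X$, using the singular variety obtained by doubling $X$ along $Y$.
- Binda, Merici and Saito [BMS] discuss the comparison between such Albanese varieties.

I know of no earlier proof of (1) and (2) in full generality that is simpler than the original one.

### What is new

The contribution is the proof. It assumes neither projectivity nor normal crossings, and it replaces all the tools above by three direct computations.

1. A Čech cocycle relates $H^1(U)$ to $\operatorname{Pic}^0(X)$ and to the space
$$\Theta=\{\eta\in H^0(X,I^{-1}\Omega^1_X): d\eta=0\}.$$
2. Splitting extensions over the universal cover of $\operatorname{Pic}^0(X)$ turns the definition of $\operatorname{Alb}(X,Y)$ into (2).
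3. Serre duality, applied directly to the terms of $\mathcal D_{X,Y}(n)$, identifies $\ker(\deg)$ with $\Theta^*$ modulo periods. This gives (1).

The singularities of $Y_{\rm red}$ need no special treatment: we use only that they have codimension at least two in $X$.

The ingredients have classical sources. Step 1 is the Cousin problem for differentials of the second and third kind. Step 2 adapts the Appell–Humbert description of line bundles on a torus, in the spirit of Grothendieck's $\natural$-extensions (see [D, §10.2] and [BVB]). Closed 1-forms and their periods are used to describe generalized Albanese varieties in [FW], [ESV] and [BS]. No theorem from these papers is used.

## 2. The definition and the classical inputs

We write $\mathcal O=\mathcal O_X$ and $\Omega^p=\Omega^p_X$, and $^*$ denotes the complex linear dual. Put
$$V=H^1(X,\mathcal O),\qquad \Lambda=H^1(X,\mathbb Z(1)),\qquad W=H^0(X,J^{-1}/\mathcal O),$$
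$$H=H^1(U,\mathbb Z(1))\ \subset\ H_{\mathbb C}=H^1(U,\mathbb C).$$
Let $\delta:W\to V$ be the connecting map. If $w$ has local lifts $w_a$, then $\delta w=[w_b-w_a]$. Similarly, a divisor $D$ with local equations $g_a$ has class $\operatorname{cl}(D)=[g_b/g_a]\in H^1(X,\mathcal O^\times)$.

Besides elementary complex analysis, de Rham and Dolbeault cohomology, and GAGA [S], we use four standard facts.

**Picard variety.** The group $P=\operatorname{Pic}^0(X)$ is an abelian variety, and the exponential sequence identifies it with $V/\Lambda$. Its points are the line bundles that are trivial as $C^\infty$ bundles.

**Meridians.** Let $Z$ be a reduced hypersurface in a connected complex manifold $M$. Then $M\setminus Z$ is connected, and $H_1(M\setminus Z,\mathbb Z)\to H_1(M,\mathbb Z)$ is onto. Its kernel is generated by *meridians*, that is, small loops around smooth points of $Z$. This is general position: loops can be moved off $Z$, and 2-chains can be made to meet $Z$ transversally at smooth points.

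**Poincaré duality.** The pairing $(2\pi i)^{-n}\int_U\theta\wedge\beta$ identifies $H_c^{2n-1}(U,\mathbb C)$ with $H_{\mathbb C}^*$. It takes the image of $H_c^{2n-1}(U,\mathbb Z(n))$ onto the image of the finitely generated group $H_1(U,\mathbb Z)$. Also, $H^{2n}_c(U,\mathbb Z(n))=\mathbb Z$.

**Serre duality** ([H, Chapter VII], with GAGA). For a coherent sheaf $\mathcal G$ on $X$, we have $H^q(X,\mathcal G)=0$ for $q>n$, and functorially
$$H^{n-q}(X,\mathcal G)^*=\operatorname{Ext}^q(\mathcal G,\Omega^n).$$
For $q=0$, a map $\Phi:\mathcal G\to\Omega^n$ corresponds to $\operatorname{Tr}\circ H^n(\Phi)$, where $\operatorname{Tr}=(2\pi i)^{-n}\int_X$.

### The definition of $\operatorname{Alb}(X,Y)$

Let $\Gamma$ be the group of divisors supported on $Y$ whose class lies in $P$. Let $\widehat W$ be the formal completion of the vector group $W$ at $0$. Divisor classes give a homomorphism $\Gamma\oplus\widehat W\to P$. On $\Gamma$ it is $\operatorname{cl}$. On $\widehat W$ its differential is $\delta$, because the infinitesimal divisor $\exp(\varepsilon w)$ has local equations $1+\varepsilon w_a$.

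By definition ([R]; [KR, 3.2, 5.2, 5.3]), $\operatorname{Alb}(X,Y)$ is the Cartier dual
$$\operatorname{Alb}(X,Y)=\underline{\operatorname{Ext}}^1([\Gamma\oplus\widehat W\to P],\mathbb G_m).$$
Thus it classifies extensions of $P$ by $\mathbb G_m$ together with a lift of $\Gamma\oplus\widehat W\to P$. In characteristic zero, a homomorphism from $\widehat W$ to a commutative algebraic group is the same as a linear map from $W$ to its Lie algebra. So $\operatorname{Alb}(X,Y)$ is the moduli space of triples $(E,s,t)$, with Baer sum as group law, where

- $E$ is a commutative algebraic group extension of $P$ by $\mathbb G_m$;
- $s:\Gamma\to E$ is a homomorphism lifting $\operatorname{cl}$;
- $t:W\to\operatorname{Lie}E$ is a linear map lifting $\delta$.

## 3. Residues and principal parts

Cover $X$ by coordinate balls $B_a$ on which each $Y_k$ has a reduced equation $f_{a,k}$.

Let $\theta$ be a closed $C^\infty$ 1-form on $U$, and let $2\pi i\,c_k$ be its integral over a meridian of $Y_k$. This does not depend on the meridian, since $Y_k\setminus\operatorname{Sing}Y_{\rm red}$ is connected. Put
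$$\operatorname{res}[\theta]=\sum_k c_kY_k,\qquad \rho_a=\sum_k c_k\,d\log f_{a,k}.$$
The form $\theta-\rho_a$ has zero integral over all meridians in $B_a$, and these generate $H_1(B_a\setminus Y,\mathbb Z)$. Hence
$$\theta=\rho_a-dh_a\quad\text{on }B_a\setminus Y\tag{3}$$
for a $C^\infty$ function $h_a$, unique up to a constant.

The form $\rho_b-\rho_a$ is closed and holomorphic on all of $B_a\cap B_b$. Locally, $h_b-h_a$ differs by a constant from a holomorphic primitive of this form. So $h_b-h_a$ extends holomorphically to $B_a\cap B_b$. Define
$$\lambda:H_{\mathbb C}\to V,\qquad \lambda[\theta]=[h_b-h_a].$$
This linear map is well defined, because replacing $\theta$ by $\theta+d\psi$ replaces every $h_a$ by $h_a-\psi$. If $\theta$ comes from a closed form on $X$, then $\rho_a=0$ and we recover the Čech description of the natural map $H^1(X,\mathbb C)\to V$. In particular, $\lambda$ induces the inclusion $\Lambda\subset V$.

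**Lemma 1.**

(a) *The sequence $0\to\Lambda\to H\xrightarrow{\operatorname{res}}\Gamma\to0$ is exact, and $\operatorname{cl}(\operatorname{res}\gamma)=\lambda\gamma \bmod\Lambda$ for all $\gamma\in H$.*

(b) *There is an exact sequence*
$$0\to\Theta\to H_{\mathbb C}\oplus W\xrightarrow{\ \lambda+\delta\ }V$$
*in which the component $\Theta\to H_{\mathbb C}$ is $\eta\mapsto[\eta]$.*

*Proof.* (a) Let $\gamma=[\theta]\in H$. The periods of $\theta$ lie in $2\pi i\mathbb Z$. So the $c_k$ are integers, and $\theta=d\log u$ for a $C^\infty$ function $u:U\to\mathbb C^\times$.

By (3), the function $g_a=ue^{h_a}$ satisfies $d\log g_a=\rho_a$. It is therefore a constant multiple of $\prod_k f_{a,k}^{c_k}$, and so is a local equation of $\operatorname{res}\gamma$. Since $g_b/g_a=e^{h_b-h_a}$, we get $\operatorname{cl}(\operatorname{res}\gamma)=\lambda\gamma\bmod\Lambda$. In particular $\operatorname{res}\gamma\in\Gamma$.

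Conversely, let $D\in\Gamma$. Divide a meromorphic section of $\mathcal O(D)$ with divisor $D$ by a nowhere vanishing $C^\infty$ section. This gives a function $u:U\to\mathbb C^\times$ with $\operatorname{res}[d\log u]=D$. Finally, the fact on meridians shows that $\Lambda$ maps isomorphically onto the kernel of $\operatorname{res}$.

(b) Apply (3) to $\theta=\eta\in\Theta$. Then $h_a$ is holomorphic on $B_a\setminus Y$.

Near a smooth point of $Y_{\rm red}$ on $Y_k$, take $z=f_{a,k}$ as one of the coordinates. By (3), $\partial h_a/\partial z$ has a pole of order at most $e_k$. The Laurent expansion in $z$ then shows that $h_a$ has a pole of order at most $e_k-1$. So $h_a\prod_k f_{a,k}^{e_k-1}$ is holomorphic outside $\operatorname{Sing}Y_{\rm red}$, and hence on all of $B_a$ by Hartogs' theorem. That is, $h_a\in J^{-1}(B_a)$.

The functions $-h_a$ therefore define an element $w\in W$, and $\lambda[\eta]+\delta w=0$. We map $\eta$ to $([\eta],w)$.

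If this pair is zero, then $\rho_a=0$ and $h_a$ is holomorphic on $B_a$. So $\eta$ is a closed holomorphic form on $X$ with no periods. It is then the differential of a holomorphic function on the compact manifold $X$, and $\eta=0$.

Conversely, suppose $\lambda[\theta]+\delta w=0$. Choose lifts $w_a\in J^{-1}(B_a)$ of $w$. The cocycle $(h_b+w_b)-(h_a+w_a)$ is a coboundary. After changing the $w_a$ by holomorphic functions, the functions $h_a+w_a$ therefore glue to a $C^\infty$ function $\psi$ on $U$. Then
$$\eta:=\theta+d\psi=\rho_a+dw_a$$
lies in $\Theta$ and maps to $([\theta],w)$. ∎

*Remark.* The map $\lambda$ is the one used in [KR, 6.2]. There it is defined by the projection $\Omega^\bullet_{X'}(\log Y')\to\mathcal O_{X'}$ on a log resolution $(X',Y')$. The pullback of $(h_b-h_a,\rho_a)$ is a Čech cocycle of this logarithmic complex. It represents $[\theta]$ by (3), and it projects to the pullback of $\lambda[\theta]$. This remark only matches the two descriptions and is not used below.

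## 4. Proof of (2)

**Proposition 2.** *There is an exact sequence of complex Lie groups*
$$0\to V^*\xrightarrow{\ \varphi\,\mapsto\,(e^{\varphi\circ\lambda},\ \varphi\circ\delta)\ }\operatorname{Hom}(H,\mathbb C^\times)\times W^*\longrightarrow\operatorname{Alb}(X,Y)\to0 .$$

*Proof.* Write $T$ for the middle group. A *splitting* of an extension $E$ will mean a holomorphic homomorphism $p:V\times\mathbb C^\times\to E$ that is the identity on $\mathbb C^\times$ and lifts $V\to P$. Splittings exist: choose a linear section $\sigma$ of $\operatorname{Lie}E\to V$ and put $p(v,z)=z\cdot\exp_E(\sigma v)$. Two splittings differ by a holomorphic character of $V$, that is, by $e^\varphi$ with $\varphi\in V^*$.

Take a triple $(E,s,t)$ with a splitting $p$. By Lemma 1(a), the point $s(\operatorname{res}\gamma)$ lies over $\lambda\gamma\bmod\Lambda$. So there is a unique $(\chi,\ell)\in T$ such that
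$$s(\operatorname{res}\gamma)=p(\lambda\gamma,\chi(\gamma)),\qquad t(w)=dp\,(\delta w,\ell(w))\tag{4}$$
for all $\gamma\in H$ and $w\in W$. Taking $\gamma\in\Lambda$ in (4) determines the kernel of $p$, and gives
$$E=(V\times\mathbb C^\times)\big/\{(\gamma,\chi(\gamma)):\gamma\in\Lambda\}.\tag{5}$$

Conversely, given any $(\chi,\ell)\in T$, define $E$ and $p$ by (5), and define $s$ and $t$ by (4). The map $s$ is well defined because $\Gamma=H/\Lambda$. The group $E$ is a holomorphic $\mathbb C^\times$-bundle on the projective variety $P$, and its group law is an isomorphism of $\mathbb C^\times$-bundles on $P\times P$. By GAGA, $E$ is an algebraic extension, and holomorphic isomorphisms between such extensions are algebraic.

Thus $T$ classifies quadruples $(E,s,t,p)$. By (4), the Baer sum multiplies the characters $\chi$ and adds the functionals $\ell$. Replacing $p(v,z)$ by $p(v,e^{-\varphi(v)}z)$ replaces $(\chi,\ell)$ by $(\chi\, e^{\varphi\circ\lambda},\,\ell+\varphi\circ\delta)$. Forgetting $p$ therefore gives a group isomorphism $\operatorname{Alb}(X,Y)\to T/V^*$.

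It remains to compare the complex structures. The composite of $V^*\to T$ with $(\chi,\ell)\mapsto\log|\chi|\big|_\Lambda$ is $\varphi\mapsto\operatorname{Re}\varphi|_\Lambda$. This is an isomorphism onto $\operatorname{Hom}(\Lambda,\mathbb R)$, because $\Lambda$ is a full lattice in $V$. So $V^*\to T$ is a closed embedding.

In the universal family of triples over $\operatorname{Alb}(X,Y)$, the section $\sigma$ can be chosen holomorphically, locally on the base. Then $\chi$ and $\ell$ vary holomorphically by (4). So the bijective homomorphism $\operatorname{Alb}(X,Y)\to T/V^*$ is holomorphic, and hence biholomorphic. ∎

Sequence (2) is Proposition 2 with its terms renamed. From now on, a quotient by $H_1(U,\mathbb Z)$ means the quotient by its image. Since $H_c^{2n}(U,\mathbb Z(n))$ injects into $H_c^{2n}(U,\mathbb C)$, Poincaré duality gives
$$H_c^{2n-1}(U,\mathbb C/\mathbb Z(n))=H_{\mathbb C}^*/H_1(U,\mathbb Z)\xrightarrow[\ \xi\,\mapsto\, e^{\xi}\ ]{\sim}\operatorname{Hom}(H,\mathbb C^\times).\tag{6}$$
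Serre duality gives
$$H^{n-1}(X,\Omega^n)=V^*,\qquad H^{n-1}(X,\Omega^n/J\Omega^n)=\operatorname{Ext}^1(\Omega^n/J\Omega^n,\Omega^n)^*=W^*.$$
For the last equality, apply $\mathcal Hom(-,\Omega^n)$ to the locally free resolution $J\Omega^n\to\Omega^n$. The result is the complex $\mathcal O\to J^{-1}$, whose first hypercohomology is $W$. This also shows that the map induced by $\Omega^n\to\Omega^n/J\Omega^n$ is the transpose of $\delta$, up to a sign which we absorb into the identification with $W^*$. This proves (2). ∎

## 5. Proof of (1)

The dual of Lemma 1(b) says that $\Theta^*$ is the cokernel of $(\lambda^*,\delta^*):V^*\to H_{\mathbb C}^*\oplus W^*$. Together with Proposition 2 and (6), this gives an isomorphism of complex Lie groups
$$\operatorname{Alb}(X,Y)\cong\Theta^*/H_1(U,\mathbb Z),\tag{7}$$
where cycles act on $\Theta$ by integration. We show that $\ker(\deg)$ is the same quotient.

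Let $K$ be the complex, in degrees $0\le p\le n-1$, with
$$K^p=\ker(\Omega^p_X\to\Omega_Y^p)=f\,\Omega^p+df\wedge\Omega^{p-1},$$
where $f$ is a local equation of $Y$. Its terms are coherent, so they have no cohomology above degree $n$. The hypercohomology spectral sequence gives
$$H^{2n}(X,K)=0,\qquad H^{2n-1}(X,K)=\operatorname{coker}\big(H^n(X,K^{n-2})\xrightarrow{d}H^n(X,K^{n-1})\big).\tag{8}$$
The exact sequence $0\to K[-1]\to\mathcal D_{X,Y}(n)\to j_!\mathbb Z(n)\to0$ therefore yields the exact sequence
$$H_c^{2n-1}(U,\mathbb Z(n))\to H^{2n-1}(X,K)\to H^{2n}(X,\mathcal D_{X,Y}(n))\xrightarrow{\deg}\mathbb Z\to0.\tag{9}$$

**Lemma 3.** *Serre duality identifies $H^{2n-1}(X,K)$ with $\Theta^*$. Under this identification, the image of $H_c^{2n-1}(U,\mathbb Z(n))$ is the image of $H_1(U,\mathbb Z)$.*

*Proof.* The functionals on $H^n(X,K^{n-1})$ correspond to the $\mathcal O$-linear maps $K^{n-1}\to\Omega^n$. On $U$, such a map is the wedge product with a unique holomorphic 1-form $\eta$. The formula for $K^{n-1}$ shows that the forms which occur are exactly those for which
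$$f\eta\ \text{ and }\ df\wedge\eta\ \text{ extend holomorphically across }Y.\tag{10}$$
If $\eta$ is closed, then $df\wedge\eta=d(f\eta)$. So the closed forms satisfying (10) are exactly the elements of $\Theta$.

By (8), the first assertion reduces to the following claim: for $\eta$ satisfying (10), its functional kills the image of $H^n(X,K^{n-2})$ if and only if $d\eta=0$. For $n=1$ both conditions always hold, so let $n\geq2$.

For a local section $\tau$ of $K^{n-2}$, the form $\eta\wedge\tau$ is holomorphic by (10), and
$$d\eta\wedge\tau=\eta\wedge d\tau+d(\eta\wedge\tau).$$
This is an identity between three maps of sheaves $K^{n-2}\to\Omega^n$. Apply $\operatorname{Tr}\circ H^n(X,-)$ to it. The last term contributes zero, since it factors through $d:\Omega^{n-1}\to\Omega^n$, and $\operatorname{Tr}\circ H^n(d)=0$ by Stokes' theorem.

So the functional of $\eta$, composed with $d$, is the functional of the $\mathcal O$-linear map $\tau\mapsto d\eta\wedge\tau$. By Serre duality for $K^{n-2}$, it vanishes exactly when this map does. Since $K^{n-2}|_U=\Omega_U^{n-2}$, that happens exactly when $d\eta=0$. This proves the claim.

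For the second assertion, note that the first arrow of (9) is induced, up to sign, by
$$j_!\mathbb Z(n)\to j_!\Omega_U^{\le n-1}\subset K.$$
The cohomology of the middle complex is computed by compactly supported $C^\infty$ forms on $U$ of types $(p,q)$ with $p\le n-1$. So the class of a compactly supported closed $(2n-1)$-form $\beta$ maps to the Dolbeault class of its component $\beta^{n-1,n}$. Up to a universal sign, this class pairs with $\eta\in\Theta$ to give
$$(2\pi i)^{-n}\int_U\eta\wedge\beta^{n-1,n}=(2\pi i)^{-n}\int_U\eta\wedge\beta .$$
By Poincaré duality, the classes coming from $H_c^{2n-1}(U,\mathbb Z(n))$ give exactly the functionals $\eta\mapsto\int_c\eta$ with $c\in H_1(U,\mathbb Z)$. ∎

By (9), $\deg$ is surjective. By Lemma 3, its kernel is $\Theta^*/H_1(U,\mathbb Z)$, which is $\operatorname{Alb}(X,Y)$ by (7). This proves (1) and completes the proof of the theorem. ∎
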